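\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cond}{Condition C}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Eh}{\mathbb{E}_h}

\title{Selling Information with Simple Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells experiments about a binary state to a buyer with a private belief and a rich set of actions. Under joint regularity assumptions on beliefs and payoffs, \citet{Z18} describes an optimal menu of two-signal experiments, each with one conclusive signal, ordered by the buyer's belief. I obtain this structure for every distribution of beliefs, under one condition on the decision problem. The condition holds for quadratic, logarithmic and spherical payoffs. It is necessary and sufficient for the structure to be optimal under all distributions and all sets of admissible prices. With unrestricted prices it remains necessary whenever the marginal value of conclusive news is single-peaked in the belief. Some condition is unavoidable: there is an analytic decision problem in which, for every $k$, experiments with $k$ signals guarantee no positive fraction of the optimal revenue.

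\medskip\noindent\textit{Keywords:} selling information, screening, Blackwell experiments

\noindent\textit{JEL classification:} D42, D82, D83
\end{abstract}

\section{Introduction}

A lender who must decide how much credit to extend already holds some opinion of the borrower, and can pay a data provider for more. The provider does not know that opinion. One product she can offer is a partial search of her records, which either turns up proof of a default or finds nothing. She could also design reports with any number of inconclusive grades. When does she lose nothing by selling only the searches?

\citet{Z18} calls an experiment \emph{simple} if it has two signals and one of them reveals the state. In his main theorem, buyers with intermediate beliefs purchase full information at one price. The others purchase simple experiments that can refute the state they favor, and more confident buyers purchase less. The theorem assumes a density of beliefs with monotone hazard rates, together with supermodularity, virtual value and profit conditions that tie the distribution to the payoffs.

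This paper removes every assumption on the distribution and identifies what is required of the payoffs. Take two buyers, and suppose that the more pessimistic one values a small chance of conclusive bad news $\lambda>1$ times as much as the other. Condition C requires that he then values every experiment at least $\lambda$ times as much, and imposes the symmetric requirement on good news. It holds, for example, if the buyer's loss in each state is log-concave in the log-odds of the belief on which he acts.

Theorem~\ref{thm:1} shows that under Condition C every menu can be replaced by one of Zhong's form in which \emph{every} buyer pays at least as much. No new prices are needed. Conversely, Condition C is necessary if this form is to be optimal whatever prices the seller is allowed to charge. Theorem~\ref{thm:2} gives the converse for unrestricted prices, within the class of problems where conclusive news has a single-peaked marginal value. In both cases, markets with two buyer types already decide the question for all markets.

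One might hope that simple experiments, or experiments with a few more signals, do at least approximately well in every decision problem. Theorem~\ref{thm:3} shows that this is false. Although the state is binary and the type is one-dimensional, no bound on the number of signals secures any fixed share of the optimal revenue.

\subsection*{Related literature}

The model, the simple experiments and the shape of the menu are due to \citet{Z18}. \citet{BBS18} solve the case of two states and two actions, where at most two experiments are sold. With two states and more actions, \citet{BCVZ22} bound the revenue of full information, show that optimal menus can be large, and give conditions for a posted price to be optimal. \citet{CV21} compute optimal menus for finite type distributions. \citet{KSY26} characterize when a posted price for full information is optimal if both beliefs and payoffs are private. My question concerns the form of the experiments when a posted price need not be optimal.

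Condition C is a ratio comparison in the spirit of \citet{HH21} and \citet{Y26}, and Lemma~\ref{lem:psi} turns it into a comparison of concavity as in \citet{P64}. The idea of enforcing only some incentive constraints during a replacement, and recovering the rest afterwards, is related to the downward sufficiency theorem of \citet{Y22}. The frontier theorems of \citet{Y26} assume that higher types value every product more. That assumption fails here. Single crossing can fail even among simple experiments, so non-local constraints must be handled, as in \citet{AM10}. The proof of Theorem~\ref{thm:3} borrows from \citet{BCKW15} and \citet{HN19} the device of placing types of very different scales in well-separated directions. The additional steps are to embed that device in a binary-state decision problem and to bound the revenue from $k$ signals.

\medskip
Section~\ref{sec:set} presents the model, Section~\ref{sec:thm} states the characterization, and Section~\ref{sec:proof} proves it. Section~\ref{sec:neg} treats general decision problems and Section~\ref{sec:con} concludes. The remaining proofs are in the Appendix.

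\section{Setup}\label{sec:set}

I work with the belief-based form of the model in \citet{Z18}.

\textbf{Private information}: The state is $h$ or $l$. The buyer's type $\mu$ is his probability of $h$. It is drawn from an arbitrary Borel distribution $F$ on $[0,1]$.

\textbf{Decision problem}: A buyer who acts on belief $\mu$ has expected payoff $V(\mu)$. Throughout, $V$ is continuous on $[0,1]$ and twice continuously differentiable with $V''>0$ on $(0,1)$. His expected loss relative to knowing the state is
\[
L(\mu)=\mu V(1)+(1-\mu)V(0)-V(\mu).
\]
The action that is optimal at $\mu\in(0,1)$ loses $A(\mu)>0$ in state $h$ and $B(\mu)>0$ in state $l$, where
\[
A=L+(1-\mu)L',\qquad B=L-\mu L'.
\]
Put $a=\mu A$ and $b=(1-\mu)B$, so that $a+b=L$. Let $\ell(X,Y)=(X+Y)L\big(\tfrac{X}{X+Y}\big)$ be the homogeneous extension of $L$. It is concave, and its partial derivatives are $A$ and $B$ evaluated at $X/(X+Y)$.

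\textbf{Signal structure}: An experiment $E$ is a pair of signal densities $g_h,g_l$ with respect to a measure on an arbitrary signal space. Write $Z=g_l/g_h$, and let $\Eh$ denote expectation in state $h$.

\subsection{Buyer's problem}
After observing $E$, type $\mu$ is left with expected loss
\[
R_E(\mu)=\int \ell\big(\mu g_h,(1-\mu)g_l\big)=\Eh\,\ell\big(\mu,Z(1-\mu)\big).
\]
The function $R_E$ is concave and $0\le R_E\le L$. The value of $E$ is $W_E=L-R_E$. An \emph{item} is an experiment $E$ with a price $t$, and its \emph{cost} to type $\mu$ is $R_E(\mu)+t$. The buyer picks an item of least cost. He can always take no information for free.

\subsection{Seller's problem}
Prices must lie in a closed set $\cP\subseteq[0,\infty)$ that contains $0$. The usual case of \emph{unrestricted prices} is $\cP=[0,\infty)$. A \emph{mechanism} assigns an item $(E(\mu),t(\mu))$ to each type, with $t$ measurable and $\cP$-valued, such that for all $\mu,\mu'$
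\begin{equation}\label{eq:IC}
R_{E(\mu)}(\mu)+t(\mu)\le \min\big\{L(\mu),\ R_{E(\mu')}(\mu)+t(\mu')\big\}.
\end{equation}
A mechanism on a subset of types is defined in the same way. The seller maximizes $\int t\,dF$.

\subsection{Simple experiments}
Index simple experiments by $z\in[-1,1]$. Experiment $z=q\ge0$ reveals state $l$ with probability $1-q$ when the state is $l$, and otherwise sends an inconclusive signal. Experiment $z=-p\le0$ does the same for state $h$, with probability $1-p$. Thus
\[
R_q(\mu)=\ell\big(\mu,q(1-\mu)\big),\qquad R_{-p}(\mu)=\ell(p\mu,1-\mu).
\]
The index $0$ is full information and the indices $\pm1$ are no information.

\begin{defi}
A mechanism is \emph{monotone simple} if it assigns to each type a simple experiment $z(\mu)$, where $z$ is nondecreasing and takes the value $0$.
\end{defi}

This is Zhong's structure. An interval of types buys full information, necessarily at a single price. Types above the interval buy experiments that can reveal $l$, and types below it buy experiments that can reveal $h$. Informativeness and prices weakly fall with the distance from the interval.

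\section{Characterization of the Optimal Menu}\label{sec:thm}

\subsection{The role of conclusive news}
As $q\uparrow1$, the ratio $W_q(\mu)/(1-q)$ tends to $b(\mu)$. So $b$ is the marginal value of conclusive news of $l$. Likewise, $a$ is the marginal value of conclusive news of $h$.

Suppose that type $\mu$ buys full information and that the seller wants to add a cheap product for a type $\mu'>\mu$. Whatever the new product is worth to $\mu$, net of its price, must be conceded to him as rent. She therefore looks for an experiment with a high ratio $W_E(\mu')/W_E(\mu)$. A small chance of conclusive news of $l$ attains the ratio $b(\mu')/b(\mu)$. The following condition says that when this ratio is below one, no experiment improves on it.

\subsection{Assumptions}

\begin{cond}
For all $0<\mu<\mu'<1$ and every experiment $E$,
\begin{align}
b(\mu)>b(\mu')\ &\Longrightarrow\ \frac{W_E(\mu)}{b(\mu)}\ge\frac{W_E(\mu')}{b(\mu')},\tag{C1}\label{C1}\\
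a(\mu')>a(\mu)\ &\Longrightarrow\ \frac{W_E(\mu')}{a(\mu')}\ge\frac{W_E(\mu)}{a(\mu)}.\tag{C2}\label{C2}
\end{align}
\end{cond}

The condition does not involve $F$. Lemma~\ref{lem:psi} restates it without reference to experiments. Exchanging the names of the states exchanges \eqref{C1} and \eqref{C2}, so each statement below has a \emph{mirror image} with the same proof.

\subsection{Optimal menu}

\begin{thm}\label{thm:1}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition C holds.
\item[(ii)] For every $\cP$ and every mechanism, there is a monotone simple mechanism with prices in $\cP$ in which every type pays at least as much.
\item[(iii)] For every $\cP$ and every $F$, some monotone simple mechanism is optimal.
\item[(iv)] For every three-point $\cP$ and every two-point $F$, some monotone simple mechanism is optimal.
\end{enumerate}
\end{thm}

The distribution in (iii) may have atoms, gaps or any number of modes. Statement (ii) also covers a seller who is risk averse or does not know $F$.

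The next theorem gives a converse that uses only unrestricted prices. \emph{Single-peaked} means quasi-concave.

\begin{thm}\label{thm:2}
Let prices be unrestricted, and suppose that for every two-point $F$ some monotone simple mechanism is optimal. Then \eqref{C1} holds for all pairs $\mu<\mu'$ such that $b<b(\mu)$ on $[\mu',1)$, and the mirror image holds for \eqref{C2}.

Consequently, if $a$ and $b$ are single-peaked and prices are unrestricted, monotone simple mechanisms are optimal for every $F$ if and only if Condition C holds.
\end{thm}

Condition C itself implies that $a$ and $b$ are single-peaked (Lemma~\ref{lem:curv}). It can often be checked from $V''$ alone. Let $x=\log\frac{\mu}{1-\mu}$ be the log-odds, and put $\chi=\big(\mu(1-\mu)\big)^{3/2}V''(\mu)$.

\begin{prop}\label{prop:lc}
(a) Condition C holds if $A$ and $B$ are log-concave in $x$. This is the case if $\chi$ is log-concave in $x$.

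(b) If $\chi$ is strictly log-convex in $x$ and prices are unrestricted, then for some two-point $F$ no monotone simple mechanism is optimal.
\end{prop}

\begin{eg}
Consider the beta family of scoring rules \citep{BSS05}, with $V''=\mu^{r-1}(1-\mu)^{s-1}$ and $r,s>-1$. Here
\[
\chi=e^{(r-s)x/2}\big(\mu(1-\mu)\big)^{(r+s+1)/2},
\]
and $\log(\mu(1-\mu))$ is strictly concave in $x$. So with unrestricted prices, monotone simple mechanisms are optimal for every $F$ if and only if $r+s\ge-1$. This includes quadratic loss ($r=s=1$) and logarithmic loss ($r=s=0$). The spherical rule $V=\sqrt{\mu^2+(1-\mu)^2}$ has $\chi=(2\cosh x)^{-3/2}$, so it also satisfies Condition C.
\end{eg}

\begin{remark}
Zhong's theorem also gives formulas for the cutoffs and the posteriors. They are first-order conditions for the problem with only local incentive constraints, and they require a density. Theorem~\ref{thm:1} establishes the structure of the menu for all $F$, but it does not give a closed form.

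I use none of the lemmas of that paper. Its Assumption 2 imposes monotonicity on a subinterval of beliefs, whereas the proof of its Lemma 2 uses monotonicity at all posteriors in $(0,1)$. For quadratic loss, the first function in that assumption is $(1-\nu)^2\big(\frac{2\nu}{1-\bar\mu}-1\big)$, which is not monotone in $\nu\in(0,1)$.
\end{remark}

\section{Proof methodology}\label{sec:proof}

The difficulty is that an item may tempt types on both sides of its buyer, and a simple replacement need not be worse for all of them. I rebuild the menu from the cheapest item upward, moving from the extreme beliefs toward the center. The types who remain to be served then always lie on one side of the type being served.

\subsection{Simplification}
The lemmas in this subsection are proved in Appendix~\ref{app:A}. All beliefs in them lie in $(0,1)$. Put
\[
\alpha=\frac{\mu^2(1-\mu)^2V''}{a},\qquad \beta=\frac{\mu^2(1-\mu)^2V''}{b}.
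\]
Direct differentiation gives
\begin{equation}\label{eq:der}
\frac{d\log A}{dx}=-\alpha,\quad \frac{d\log B}{dx}=\beta,\quad
\frac{d\log a}{dx}=1-\mu-\alpha,\quad \frac{d\log b}{dx}=\beta-\mu .
\end{equation}
Write $B[x]$ for $B$ as a function of log-odds. For a belief $\nu$ with log-odds $x$, and for $Z\ge0$, define
\begin{equation}\label{eq:psi}
\Psi(\nu,Z)=\frac{\ell(\nu,Z(1-\nu))-L(\nu)}{b(\nu)}=\int_1^Z\frac{B[x-\log r]}{B[x]}\,dr .
\end{equation}
Then $\Psi(\nu,1)=0$, $\Psi_Z(\nu,1)=1$ and $\Psi_{ZZ}(\nu,1)=-\beta(\nu)$. Also $W_E(\nu)=-b(\nu)\,\Eh\Psi(\nu,Z)$. In particular, fix $Z_0\ge0$. The two-signal experiment with $g_h=(\varepsilon,1-\varepsilon)$ and $g_l=(\varepsilon Z_0,1-\varepsilon Z_0)$ has value
\begin{equation}\label{eq:tiny}
\varepsilon\, b(\nu)\big[Z_0-1-\Psi(\nu,Z_0)\big]+o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}

\begin{lem}\label{lem:psi}
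Fix $\mu<\mu'$. The inequality $W_E(\mu)/b(\mu)\ge W_E(\mu')/b(\mu')$ holds for all $E$ if and only if $\Psi(\mu,Z)\le\Psi(\mu',Z)$ for all $Z\ge0$. In that case $\beta(\mu)\ge\beta(\mu')$.
\end{lem}

\begin{lem}\label{lem:curv}
Under Condition C, $a$ and $b$ are single-peaked, and for all $\eta<\nu$,
\[
\beta(\eta)\ge\min\{\eta,\beta(\nu)\},\qquad \alpha(\eta)\ge\min\{1-\eta,1-\beta(\eta)\}.
\]
\end{lem}

The marginal value of improving experiment $q\in(0,1]$ is
\[
m(\mu,q)=\partial_qR_q(\mu)=(1-\mu)B(\nu),\qquad \nu=\frac{\mu}{\mu+q(1-\mu)},
\]
where $\nu$ is the posterior after the inconclusive signal. The next lemma extends Condition C from the margin at no information to the margin at any simple experiment.

\begin{lem}\label{lem:marg}
Assume Condition C. Let $\mu<\mu'$ and $m(\mu,q)>m(\mu',q)$. Then:
\begin{enumerate}
\item[(a)] for every $E$, $\ \dfrac{R_E(\mu)-R_q(\mu)}{m(\mu,q)}\le\dfrac{R_E(\mu')-R_q(\mu')}{m(\mu',q)}$;
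\item[(b)] $m(\mu,q')>m(\mu',q')$ for all $q'\in(0,q]$.
\end{enumerate}
\end{lem}

The following lemma takes the place of single crossing. It shows that the value of switching from one simple experiment to another is single-peaked where it is positive. This holds even when the two experiments reveal opposite states.

\begin{lem}\label{lem:up}
Assume Condition C. Let $e$ be a simple experiment, $q\in(0,1)$, and $\Delta=R_e-R_q$. Let $\mu<\mu'$ and $\Delta(\mu)>0$. Then:
\begin{enumerate}
\item[(a)] if $\Delta(\mu)>\Delta(\mu')$, then $m(\mu,q)>m(\mu',q)$;
\item[(b)] $\Delta(\mu')>0$;
\item[(c)] if $\Delta(\mu)>\Delta(\mu')$, then $\Delta$ is strictly decreasing on $[\mu',1)$.
\end{enumerate}
\end{lem}

\subsection{Constructing the optimal mechanism}

\begin{lem}\label{lem:fin}
Assume Condition C. For every mechanism on a finite set $S\subset(0,1)$, there is a monotone simple mechanism on $S$ in which every type pays at least as much. It uses only the original prices and $0$.
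\end{lem}

\begin{proof}
Let $t$ be the original payments. For $\mu\in[0,1]$, let $c(\mu)$ be the least cost among the original items and no information. The function $c$ is concave, and $c\ge t$ on $S$.

Fix a type $\mu^*$ with the highest payment. Define the \emph{level} of a type $\mu\ge\mu^*$ as the highest payment among the types in $[\mu,1)$. Define the level of a type $\mu\le\mu^*$ as the highest payment among the types in $(0,\mu]$. Levels are at least as high as payments, and they weakly fall with the distance from $\mu^*$. By concavity, $c(\mu)$ is at least the level of $\mu$. Let $0=\tau_0<\dots<\tau_K$ be the levels, together with $0$. If $K=0$, give everyone full information for free. Assume now that $K\ge1$.

I build a menu of simple items in which each type is assigned an item priced at his level. Types of level $0$ receive no information, indexed by $1$ above $\mu^*$ and by $-1$ below it. Let $c_i$ be the least cost among the new items priced at most $\tau_i$, so that $c_0=L$. The construction maintains the inequality
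\begin{equation}\label{eq:inv}
c_i(\mu)\ge c(\mu)\quad\text{for every type $\mu$ with level above $\tau_i$.}
\end{equation}

\emph{Step 1: the new items at price $\tau_i$, for $0<i<K$.} Let $J$ be the set of types above $\mu^*$ with level $\tau_i$, and suppose it is nonempty. Its largest member $\bar\mu$ originally pays $\tau_i$, for some experiment $E$. Since $c(\mu^*)>\tau_i$, we have $R_E(\mu^*)>0$, and so $R_E>0$ on $(0,1)$ by concavity. Thus $c(\bar\mu)>\tau_i$. Concavity of $c$ and \eqref{eq:inv} give $c_{i-1}\ge c>\tau_i$ on $J$.

Let $q$ be the largest number in $[0,1]$ such that $R_q+\tau_i\le c_{i-1}$ on $J$. Then $0<q<1$, and equality holds at some $\mu'\in J$. Let $(e,t_e)$ be a best item for $\mu'$ among those already constructed, and put $\Delta=R_e-R_q$. Then
\[
\Delta(\mu')=\tau_i-t_e>0,\qquad \Delta\ge\Delta(\mu')\ \text{ on }J .
\]
Let $\mu$ be any type of higher level, so that $\mu<\mu'$. I claim that $R_q(\mu)+\tau_i\ge c(\mu)$.

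If $\Delta(\mu)\le\Delta(\mu')$, then $R_q(\mu)+\tau_i\ge R_e(\mu)+t_e\ge c(\mu)$ by \eqref{eq:inv}.

If $\Delta(\mu)>\Delta(\mu')$, then $\Delta$ is strictly decreasing on $[\mu',1)$ by Lemma~\ref{lem:up}(c). This forces $\mu'=\bar\mu$. Hence
\[
R_E(\mu')=c(\mu')-\tau_i\le c_{i-1}(\mu')-\tau_i=R_q(\mu').
\]
Lemmas~\ref{lem:up}(a) and~\ref{lem:marg}(a) now give $R_E(\mu)\le R_q(\mu)$. So $R_q(\mu)+\tau_i\ge R_E(\mu)+\tau_i\ge c(\mu)$, which proves the claim.

Assign $(q,\tau_i)$ to $J$. By the mirror construction, assign an item $(-p,\tau_i)$ to the set $J'$ of types below $\mu^*$ with level $\tau_i$, if there are any. Then \eqref{eq:inv} holds for $i$.

\emph{Step 2: the choice between the two new items.} Suppose both items were added and some type in $J$ strictly prefers $-p$ to $q$. Lower $q$ to the largest value at which $R_q\le R_{-p}$ on $J$. This value is positive, and equality holds at some type in $J$. By Lemma~\ref{lem:up}(b), $R_q\ge R_{-p}$ at all lower types. So \eqref{eq:inv} is preserved, and the types in $J'$ weakly prefer $-p$. If instead some type in $J'$ strictly prefers $q$, make the mirror adjustment.

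\emph{Step 3: the top level.} Assign full information at price $\tau_K$ to all types of level $\tau_K$. For these types, $c_{K-1}\ge c\ge\tau_K$.

Every type now weakly prefers his own item to all items that are not more expensive. In particular, on each side of $\mu^*$ a more expensive item is more informative. So the assigned index is nondecreasing, and it equals $0$ at $\mu^*$. If no type strictly prefers a more expensive item, the proof is complete.

Otherwise, move each such type to a best item. This gives a mechanism in which everyone pays at least as much as originally and someone pays more. Repeat the construction on that mechanism. Prices stay in a fixed finite set, so the process ends.
\end{proof}

\begin{lem}\label{lem:lim}
Let $S_1\subseteq S_2\subseteq\cdots$ have dense union in $[0,1]$, and let $(z_n,t_n)$ be monotone simple mechanisms on $S_n$ with prices in $\cP$. There is a monotone simple mechanism $(z,t)$ on $[0,1]$ with prices in $\cP$ such that, along a subsequence, $t(\mu)\ge\limsup_n t_n(\mu_n)$ whenever $\mu_n\in S_n$ and $\mu_n\to\mu$.
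\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:1}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
Assume (i), and take a mechanism with payments $t$. Choose a countable dense subset of the graph of $t$ over $(0,1)$. Let $S_n$ consist of the types in its first $n$ points. Apply Lemma~\ref{lem:fin} on each $S_n$, and then Lemma~\ref{lem:lim}. For every $\mu\in(0,1)$ there are $\mu_n\in S_n$ with $(\mu_n,t(\mu_n))\to(\mu,t(\mu))$, so the limit mechanism charges $\mu$ at least $t(\mu)$. Also $t(0)=t(1)=0$ by \eqref{eq:IC}. This proves (ii).

Given (ii), there is a sequence of monotone simple mechanisms whose revenues approach the supremum. Apply Lemma~\ref{lem:lim} with $S_n=[0,1]$. Payments are bounded, so Fatou's lemma shows that the limit is optimal. This proves (iii), which contains (iv).
\end{proof}

\subsection{Necessity}
Both converses use two observations about a pair of types $\mu<\mu'$.

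First, suppose a monotone simple mechanism has $t(\mu)>t(\mu')$. Then $z(\mu')=q\ge0$, since otherwise $\mu$ would pay more for a weakly worse experiment. By \eqref{eq:IC},
\begin{equation}\label{eq:two}
t(\mu')\le W_q(\mu'),\qquad t(\mu)\le L(\mu)-W_q(\mu)+t(\mu').
\end{equation}

Second, suppose $L(\mu)>L(\mu')$. Take $E$ with $W_E(\mu')>0$, and put $M=\max\{W_E(\mu),W_E(\mu')\}$. The \emph{test menu} offers two items. One runs $E$ with probability $\varepsilon$ and otherwise announces that it has not been run. The other is full information. Their respective prices are
\[
\underline t=\varepsilon W_E(\mu'),\qquad \bar t=L(\mu)+\underline t-\varepsilon M .
\]
For small $\varepsilon$ we have $\bar t>L(\mu')\ge\underline t$. It is then optimal for $\mu'$ to buy the first item and for $\mu$ to buy the second.

\begin{proof}[Proof of Theorem~\ref{thm:1}, (iv)$\Rightarrow$(i)]
Suppose first that $b(\mu)>b(\mu')$ and $L(\mu)>L(\mu')$. We may assume $W_E(\mu')>0$. Let $F$ have support $\{\mu,\mu'\}$, and let $\cP=\{0,\underline t,\bar t\}$. Type $\mu'$ never pays $\bar t$, so every optimal mechanism collects the same payments as the test menu. By (iv) and \eqref{eq:two}, there is $q$ with
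\[
W_q(\mu')\ge\varepsilon W_E(\mu'),\qquad W_q(\mu)\le\varepsilon M .
\]
As $\varepsilon\downarrow0$, the second inequality forces $q\to1$. Dividing the two inequalities gives $b(\mu')/b(\mu)\ge W_E(\mu')/M$. The left side is below one, so $M=W_E(\mu)$. This proves \eqref{C1} when $L(\mu)>L(\mu')$. The mirror argument proves \eqref{C2} when $L(\mu')>L(\mu)$.

Next, no pair $\mu<\mu'$ has both $b(\mu)>b(\mu')$ and $a(\mu)<a(\mu')$. If one did, we could perturb it so that $L(\mu)\ne L(\mu')$. One of the two inequalities just proved, applied to full information, would then give $a(\mu)/b(\mu)\ge a(\mu')/b(\mu')$. That is a contradiction.

Since $L=a+b$, it follows that $b(\mu)>b(\mu')$ implies $L(\mu)>L(\mu')$, and that $a(\mu')>a(\mu)$ implies $L(\mu')>L(\mu)$. So the first paragraph covers all of Condition C.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The function $W_q(\nu)/(1-q)$ extends to a positive continuous function of $(\nu,q)\in(0,1)\times[0,1]$, equal to $b(\nu)$ at $q=1$. It lies between $b(\nu)$ and $L(\nu)$, because $W_q$ is convex in $q$. Fix $\mu$. For $\mu'>\mu$ define
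\[
\kappa(\mu')=\max_{q\in[0,1]}\frac{W_q(\mu')}{W_q(\mu)},
\]
where the ratio at $q=1$ is $b(\mu')/b(\mu)$. Then $\kappa$ is continuous, and $\kappa(\mu')\le L(\mu')/b(\mu)\to0$ as $\mu'\to1$.

I claim that if $\kappa=\kappa(\mu')<1$, then $W_E(\mu')\le\kappa W_E(\mu)$ for all $E$, and $\kappa=b(\mu')/b(\mu)$.

Give $\mu$ probability $\kappa$ and $\mu'$ probability $1-\kappa$. A monotone simple mechanism earns at most $\kappa L(\mu)$. If $t(\mu)\le t(\mu')$, this follows from $L(\mu')\le\kappa L(\mu)$. Otherwise it follows from \eqref{eq:two} and $W_q(\mu')\le\kappa W_q(\mu)$. The test menu earns $\kappa L(\mu)+\varepsilon(W_E(\mu')-\kappa M)$. By hypothesis it cannot do better, so $W_E(\mu')\le\kappa M$. As $\kappa<1$, this gives $W_E(\mu')\le\kappa W_E(\mu)$.

If the maximum defining $\kappa$ is attained at $q=1$, the claim follows. Suppose it is attained at $q<1$. By \eqref{eq:tiny} with $Z_0=q$, there are experiments $E$ for which
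\[
0\le \kappa W_E(\mu)-W_E(\mu')=-\varepsilon(1-q)\big(\kappa b(\mu)-b(\mu')\big)+o(\varepsilon).
\]
So $\kappa\le b(\mu')/b(\mu)$. The reverse inequality holds by definition, which proves the claim.

Now let $b<b(\mu)$ on $[\mu',1)$. The set $\{\kappa<1\}$ is nonempty and open in $[\mu',1)$. By the claim it coincides there with the closed set $\{\kappa=b/b(\mu)\}$. It is therefore the whole interval, and the claim gives \eqref{C1} at $(\mu,\mu')$.

If $b$ is single-peaked, then $b(\mu)>b(\mu')$ implies $b<b(\mu)$ on $[\mu',1)$. So \eqref{C1} holds for all pairs, and \eqref{C2} is the mirror image. Sufficiency is part of Theorem~\ref{thm:1}.
\end{proof}

\section{General Decision Problems}\label{sec:neg}

Without a condition on the decision problem, not even an approximate version of Theorem~\ref{thm:1} holds. Let prices be unrestricted. Write $\mathrm{Rev}(F)$ for the supremum of revenue over all mechanisms, and $\mathrm{Rev}_k(F)$ for the supremum over mechanisms whose experiments have at most $k$ signals. The number of items is not restricted.

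\begin{thm}\label{thm:3}
There is a decision problem, with $V$ real analytic and $V''>0$ on $(0,1)$, with the following property. For every $k\ge1$ and every $\varepsilon>0$, there is a finitely supported $F$ with $\mathrm{Rev}(F)>0$ and
\[
\mathrm{Rev}_k(F)\le\varepsilon\,\mathrm{Rev}(F).
\]
\end{thm}

The proof is in Appendix~\ref{app:B}. Buyers with very different log-odds are sensitive to different parts of $V$. By shaping those parts separately, one can make each type evaluate experiments by a prescribed nonnegative linear function of $n$ attributes. General experiments fill an open set of attribute vectors, while experiments with $k$ signals fill a set of dimension at most $2k$. For large $n$, the smaller set has too few well-separated points to screen the types.

\section{Conclusion}\label{sec:con}

Under Condition C, the menu described by \citet{Z18} is optimal for every distribution of beliefs, and any other menu can be replaced by one of this form without lowering anyone's payment. The condition is exactly what is needed for this to hold at all price sets. Outside it, a bound on the number of signals can cost the seller almost all of her revenue.

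One case is not settled here. If prices are unrestricted and $a$ or $b$ has several peaks, Condition C fails, while Theorem~\ref{thm:2} shows only part of it to be necessary. I do not have an exact characterization for that case.

\appendix
\section{Proofs for Sections~\ref{sec:thm} and~\ref{sec:proof}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:psi}}
The inequality for $\Psi$ implies the one for $W_E$, because $W_E/b=-\Eh\Psi$. The converse follows from \eqref{eq:tiny}. The functions $\Psi(\mu,\cdot)$ and $\Psi(\mu',\cdot)$ have the same value and slope at $Z=1$. Comparing their second derivatives there gives $\beta(\mu)\ge\beta(\mu')$. \qed

\subsection{Proof of Lemma~\ref{lem:curv}}
Suppose $\beta(\eta)<\eta$, so that $b'(\eta)<0$ by \eqref{eq:der}. At any $\nu>\eta$ with $b(\nu)<b(\eta)$, Lemma~\ref{lem:psi} gives $\beta(\nu)\le\beta(\eta)<\nu$, and hence $b'(\nu)<0$. So $b$ never returns to the value $b(\eta)$, and both conclusions hold at every $\nu>\eta$. This proves the first inequality and shows that $b$ is single-peaked. The mirror argument applies to $a$.

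Suppose $\alpha(\eta)<1-\eta$, so that $a'(\eta)>0$. Apply \eqref{C2} to full information, with $\eta$ and a slightly lower belief. It shows that $L/a=1+b/a$ has a nonnegative derivative at $\eta$. By \eqref{eq:der}, $\alpha(\eta)+\beta(\eta)\ge1$. \qed

\subsection{Proof of Lemma~\ref{lem:marg}}
Let $\pi=\mu+q(1-\mu)$ and $\nu=\mu/\pi$, and define $\pi',\nu'$ in the same way for $\mu'$. Then $\pi\le\pi'$, $\nu<\nu'$ and $q\,m(\mu,q)=\pi b(\nu)$. The hypothesis therefore gives $b(\nu)>b(\nu')$. By Lemma~\ref{lem:psi}, $\Psi(\nu,\cdot)\le\Psi(\nu',\cdot)$ and $\beta(\nu)\ge\beta(\nu')$. Homogeneity of $\ell$ gives
\[
R_E(\mu)-R_q(\mu)=q\,m(\mu,q)\,\Eh\Psi(\nu,Z/q),
\]
and likewise at $\mu'$. This proves (a).

The derivative of $\log\big(m(\mu,q)/m(\mu',q)\big)$ with respect to $-\log q$ is $\beta(\nu)-\beta(\nu')$. It was just shown to be nonnegative whenever the ratio exceeds one. So the ratio stays above one as $q$ falls, which proves (b). \qed

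\subsection{Proof of Lemma~\ref{lem:up}}
\textbf{Part (a).} Suppose $m(\mu,q)\le m(\mu',q)$. By Lemma~\ref{lem:marg}(b), $m(\mu,q')\le m(\mu',q')$ for all $q'\in[q,1]$.

If $e\ge0$, then $e>q$ because $\Delta(\mu)>0$. So $\Delta=\int_q^e m(\cdot,q')\,dq'$ is weakly larger at $\mu'$ than at $\mu$, a contradiction.

If $e=-p<0$, put $\tilde m(\cdot,p)=\partial_pR_{-p}$. We have $W_q(\mu)\le W_q(\mu')$ and $\Delta=W_q-W_e$, so $W_e(\mu)<W_e(\mu')$. Thus $\tilde m(\mu',p')>\tilde m(\mu,p')$ for some $p'\ge p$. By the mirror image of Lemma~\ref{lem:marg}(b), the same holds at $p$. The mirror image of Lemma~\ref{lem:marg}(a), applied to the experiment $q$, gives
\[
\Delta(\mu')\ge\frac{\tilde m(\mu',p)}{\tilde m(\mu,p)}\,\Delta(\mu)>\Delta(\mu).
\]
This is again a contradiction.

\textbf{Part (b).} If $\Delta(\mu')\le0$, then part (a) and Lemma~\ref{lem:marg}(a), applied to the experiment $e$, give $\Delta(\mu)\le0$. This contradicts the hypothesis.

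\textbf{Part (c).} It suffices to prove that
\begin{equation}\label{eq:key}
\Delta''\le0\quad\text{at every point where }\Delta>0>\Delta'.
\end{equation}
Indeed, $\Delta>0$ on $[\mu,1)$ by (b), and $\Delta'<0$ at some point of $(\mu,\mu')$. By \eqref{eq:key}, $\Delta'$ stays negative from that point on.

Let $\mu$ now denote a point where $\Delta>0>\Delta'$. Let $\eta$ and $\nu$ be its posteriors after the inconclusive signals of $e$ and $q$. Then $\mu<\nu$, and $\eta<\nu$ because $e<0$ or $e>q$. Let $a_e$ and $b_e$ be $a(\eta)$ and $b(\eta)$ multiplied by the probability of the inconclusive signal of $e$. Define $a_q,b_q$ from $\nu$ in the same way. Differentiation gives, at $\mu$,
\[
R_e=a_e+b_e,\qquad R_e'=\frac{a_e}{\mu}-\frac{b_e}{1-\mu},\qquad
-\mu^2(1-\mu)^2R_e''=a_e\alpha(\eta)=b_e\beta(\eta),
\]
and likewise for $q$. With $D_a=a_e-a_q$ and $D_b=b_e-b_q$, the assumption on $\mu$ reads
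\begin{equation}\label{eq:D}
D_a+D_b>0,\qquad D_a<\frac{\mu}{1-\mu}D_b .
\end{equation}
In particular $D_b>0$. Put $\theta=\beta(\nu)$. We must show that $b_e\beta(\eta)\ge\theta b_q$. This is clear if $\beta(\eta)\ge\theta$, so assume $\beta(\eta)<\theta$.

By part (a), $m(\cdot,q)$ is smaller just above $\mu$ than at $\mu$. Its logarithmic derivative in $x$ is $\theta-\mu$, so $\theta\le\mu$. Lemma~\ref{lem:curv} now gives
\[
\eta\le\beta(\eta)<\theta\le\mu,\qquad \alpha(\eta)>1-\theta .
\]
Since $\eta<\mu$, we have $e=-p$ with $0<p<1$. It remains to show that
\[
\Sigma:=(1-\theta)a_e-\theta b_q\ge0,
\]
for then $b_e\beta(\eta)=a_e\alpha(\eta)\ge\theta b_q$.

As $\beta(\nu)=\theta<\nu$, we have $b'(\nu)<0$. By \eqref{C1} and Lemma~\ref{lem:psi}, the derivative of $\Psi(\cdot,Z)$ at $\nu$ is nonnegative for every $Z>0$. Let $x_\eta$ and $x_\nu$ be the log-odds of $\eta$ and $\nu$, and take $\log Z=x_\nu-x_\eta$. Differentiating \eqref{eq:psi} and substituting $v=x_\nu-\log r$ gives
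\[
\int_{x_\eta}^{x_\nu}e^{-v}\Big(\frac{d}{dv}B[v]-\theta B[v]\Big)\,dv\ge0 .
\]
The integrand is the derivative, with respect to log-odds, of
\[
\Phi(\xi)=\frac{\theta b(\xi)-(1-\theta)a(\xi)}{\xi}.
\]
So $\Phi(\eta)\le\Phi(\nu)$. The inconclusive signals of $e$ and $q$ have probabilities $p\mu/\eta$ and $\mu/\nu$. With $\varphi=\theta b_q-(1-\theta)a_q$, this inequality becomes $\theta b_e-(1-\theta)a_e\le p\varphi$. Therefore
\[
\Sigma\ge\theta D_b-p\varphi,\qquad\text{and, by definition,}\qquad \Sigma=(1-\theta)D_a-\varphi .
\]
Finally, $\eta<\theta$ says that $p\mu/(1-\mu)<\theta/(1-\theta)$. With \eqref{eq:D}, this gives $p(1-\theta)D_a<\theta D_b$. Hence $p\Sigma<\theta D_b-p\varphi\le\Sigma$. Since $p<1$, we conclude that $\Sigma>0$. \qed

\subsection{Proof of Lemma~\ref{lem:lim}}
The closures of the graphs $\{(\mu,z_n(\mu),t_n(\mu)):\mu\in S_n\}$ lie in the compact set $[0,1]\times[-1,1]\times(\cP\cap[0,\max L])$. Pass to a subsequence along which they converge to a compact set $\Gamma$ in the Hausdorff metric. Then $\Gamma$ has a point over every $\mu\in[0,1]$, and it has a point with $z=0$.

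Any two points of $\Gamma$ can be approximated simultaneously by points of the graphs, and $R_z(\mu)$ is jointly continuous. So any two points of $\Gamma$ satisfy \eqref{eq:IC}, and $\mu<\mu'$ implies $z\le z'$. In particular, all points over the same $\mu$ have the same cost to $\mu$. A point with $z=0$ thus has the highest price over its type.

For each $\mu$, select a point over $\mu$ with the highest price, taking $z=0$ when possible. This defines a monotone simple mechanism. Its payment function is upper semicontinuous and hence measurable. Every accumulation point of points of the graphs lies in $\Gamma$, which gives the stated inequality. \qed

\subsection{Proof of Proposition~\ref{prop:lc}}
If $B$ is log-concave in $x$, the integrand in \eqref{eq:psi} is nondecreasing in $x$ for $r>1$ and nonincreasing for $r<1$. So $\Psi(\nu,Z)$ is nondecreasing in $\nu$ for every $Z$, and \eqref{C1} follows from Lemma~\ref{lem:psi}. The mirror argument gives \eqref{C2}.

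Put $\zeta(x)=dB/dx=e^{x/2}\chi$. Since $B$ tends to $0$ as $\mu\to0$,
\[
\frac1{\beta}=\int_0^\infty\frac{\zeta(x-v)}{\zeta(x)}\,dv .
\]
If $\chi$ is log-concave, the integrand is nondecreasing in $x$. Then $\beta$ is nonincreasing, so $B$ is log-concave. The same holds for $A$ by symmetry. This proves (a).

If $\chi$ is strictly log-convex, the same formula shows that $\beta$ is strictly increasing. As $b\le L\to0$ at $1$, there are $\mu<\mu'$ with $b<b(\mu)$ on $[\mu',1)$. By Lemma~\ref{lem:psi}, \eqref{C1} fails at this pair. Theorem~\ref{thm:2} then gives (b). \qed

\section{Proof of Theorem~\ref{thm:3}}\label{app:B}

Let $Q(X,Y)=XY/(X+Y)$, with $Q(0,0)=0$. This function is concave, homogeneous of degree one, and $1$-Lipschitz in each argument. Also $0\le Q\le\min\{X,Y\}$. For $i=1,2,\dots$, define
\[
u_i(E)=Q(1,i)-\int Q(g_h,\,i\,g_l)\in[0,1].
\]

\textbf{Step 1: attributes.} Fix $k$, put $n=6k+4$, and let $u=(u_1,\dots,u_n)$. The set of all vectors $u(E)$ is convex, since one can randomize publicly over experiments, and it contains $0$. For the simple experiment $q$,
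\[
u_i=\frac1{1+iq}-\frac1{1+i}.
\]
These functions of $q$ have distinct poles, so they are linearly independent. The set therefore spans $\mathbb R^n$, and it contains a closed ball with some center $o\ge0$ and radius $\rho>0$.

For experiments with at most $k$ signals, $u$ is a Lipschitz function of a point in $[0,1]^{2k}$. So for $\delta\in(0,1)$, the vectors they attain can be partitioned into at most $C_k\delta^{-6k}$ \emph{cells} of diameter at most $\delta^3$.

For each $\delta\in\{1/2,1/3,\dots\}$, choose
\[
N\ge c_k\delta^{-(n-1)}=c_k\delta^{-6k-3}
\]
unit vectors in $\mathbb R^n_+$ at mutual distance at least $\delta$. The positive constants $c_k$ and $C_k$ depend only on $k$. Call this family of vectors the \emph{block} $(k,\delta)$.

\textbf{Step 2: the decision problem.} List the vectors of all blocks, one block after another, as $w_1,w_2,\dots$. Let $n_j$ and $\delta_j$ be the dimension and the parameter of the block of $w_j$. Put
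\[
H_j(X,Y)=\sum_{i=1}^{n_j}w_{ji}\,Q(X,iY)\le n_j^2\min\{X,Y\}.
\]
Choose $s_j>0$, and then $y_j\in(0,1]$, both decreasing so fast that for every $j$
\[
\sum_{j'>j}n_{j'}^2s_{j'}\le\frac{\delta_j^3s_j}{4},\qquad
\sum_{j'<j}n_{j'}^2s_{j'}\frac{y_j}{y_{j'}}\le\frac{\delta_j^3s_j}{2}.
\]
Define
\[
\ell(X,Y)=\sum_js_jH_j(X,Y/y_j),\qquad V(\mu)=-\ell(\mu,1-\mu).
\]
The series converges uniformly on $[0,1]$. Each of its terms is a nonnegative multiple of a function $Q(\mu,\lambda(1-\mu))$ with $\lambda\ge1$. Such a function has second derivative $-2\lambda^2/(\mu+\lambda(1-\mu))^3<0$. On the complex strip $0<\operatorname{Re}\mu<1$, its modulus is at most $|\mu(1-\mu)|/(1-\operatorname{Re}\mu)$. So $V$ is real analytic with $V''>0$ on $(0,1)$. It is the value function of the decision problem whose actions are its tangent lines.

Let $\mu_j=1/(1+y_j)\ge1/2$ and $v_j=\mu_js_j$. By homogeneity,
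\[
\frac{W_E(\mu_j)}{\mu_j}=\sum_{j'}s_{j'}\Big[H_{j'}\Big(1,\frac{y_j}{y_{j'}}\Big)-\int H_{j'}\Big(g_h,\frac{y_j}{y_{j'}}\,g_l\Big)\Big].
\]
The bracket equals $w_j\cdot u(E)$ when $j'=j$. Every bracket lies between $0$ and $n_{j'}^2\min\{1,y_j/y_{j'}\}$. Hence, for every experiment $E$,
\begin{equation}\label{eq:emb}
0\le\frac{W_E(\mu_j)}{v_j}-w_j\cdot u(E)\le\delta_j^3 .
\end{equation}
In particular $L(\mu_j)\le(n_j+1)v_j$. For $j'>j$ this gives
\begin{equation}\label{eq:scale}
L(\mu_{j'})\le2n_{j'}^2s_{j'}\le\delta_j^3v_j .
\end{equation}

\textbf{Step 3: revenue.} Fix a block $(k,\delta)$ with $\delta<\rho/4$. Let $F$ put probability $\sigma/v_j$ on $\mu_j$ for each $j$ in the block, where $\sigma$ is the normalizing constant. A mechanism with payments $t_j$ earns $\sigma\sum_jt_j/v_j$.

For each $j$ in the block, choose $E_j$ with $u(E_j)=o+\rho w_j$, and offer it at price $v_j\rho\delta^2/4$. We have $w_j\cdot u(E_j)\ge\rho$. For $j'\ne j$ in the block,
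\[
w_j\cdot\big(u(E_j)-u(E_{j'})\big)=\frac{\rho}{2}\,|w_j-w_{j'}|^2\ge\frac{\rho\delta^2}{2}.
\]
By \eqref{eq:emb}, type $\mu_j$ strictly prefers his own item to no information. He also strictly prefers it to every $E_{j'}$, even at price zero. So
\[
\mathrm{Rev}(F)\ge\sigma N\rho\delta^2/4 .
\]

Now take any mechanism whose experiments have at most $k$ signals. Suppose that $j<j'$ are in the block and that the experiments of $\mu_j$ and $\mu_{j'}$ have attribute vectors in the same cell. The incentive constraint of $\mu_j$, together with \eqref{eq:emb} and \eqref{eq:scale}, gives
\[
t_j\le t_{j'}+2\delta^3v_j\le3\delta^3v_j .
\]
This bound applies to all but at most one type per cell. Each remaining type pays at most $(n+1)v_j$. Hence
\[
\mathrm{Rev}_k(F)\le\sigma\big(3N\delta^3+(n+1)C_k\delta^{-6k}\big)\le\sigma N\delta^3\Big(3+\frac{(n+1)C_k}{c_k}\Big).
\]
The ratio $\mathrm{Rev}_k(F)/\mathrm{Rev}(F)$ is thus at most $\delta$ times a constant that depends only on $k$. Letting $\delta\to0$ completes the proof. \qed

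\begin{thebibliography}{99}

\bibitem[Araujo and Moreira(2010)]{AM10}
Araujo, A. and Moreira, H. (2010). Adverse selection problems without the Spence--Mirrlees condition. \emph{Journal of Economic Theory}, 145(3), 1113--1141.

\bibitem[Bergemann et~al.(2018)]{BBS18}
Bergemann, D., Bonatti, A., and Smolin, A. (2018). The design and price of information. \emph{American Economic Review}, 108(1), 1--48.

\bibitem[Bergemann et~al.(2022)]{BCVZ22}
Bergemann, D., Cai, Y., Velegkas, G., and Zhao, M. (2022). Is selling complete information (approximately) optimal? arXiv:2202.09013.

\bibitem[Briest et~al.(2015)]{BCKW15}
Briest, P., Chawla, S., Kleinberg, R., and Weinberg, S.~M. (2015). Pricing lotteries. \emph{Journal of Economic Theory}, 156, 144--174.

\bibitem[Buja et~al.(2005)]{BSS05}
Buja, A., Stuetzle, W., and Shen, Y. (2005). Loss functions for binary class probability estimation and classification: Structure and applications. Working paper.

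\bibitem[Cai and Velegkas(2021)]{CV21}
Cai, Y. and Velegkas, G. (2021). How to sell information optimally: An algorithmic study. \emph{Innovations in Theoretical Computer Science}. arXiv:2011.14570.

\bibitem[Haghpanah and Hartline(2021)]{HH21}
Haghpanah, N. and Hartline, J. (2021). When is pure bundling optimal? \emph{Review of Economic Studies}, 88(3), 1127--1156.

\bibitem[Hart and Nisan(2019)]{HN19}
Hart, S. and Nisan, N. (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 183, 991--1029.

\bibitem[Kuwahara et~al.(2026)]{KSY26}
Kuwahara, K., Shimizu, K., and Yago, A. (2026). When is posted pricing optimal for selling information? arXiv:2612.03040.

\bibitem[Pratt(1964)]{P64}
Pratt, J.~W. (1964). Risk aversion in the small and in the large. \emph{Econometrica}, 32(1/2), 122--136.

\bibitem[Yang(2022)]{Y22}
Yang, F. (2022). Costly multidimensional screening. Working paper.

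\bibitem[Yang(2026)]{Y26}
Yang, F. (2026). Screening frontiers. arXiv:2602.20087.

\bibitem[Zhong(2018)]{Z18}
Zhong, W. (2018). Selling information. arXiv:1809.06770.

\end{thebibliography}
\end{document}
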